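\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\DbZ}{D^b_{\operatorname{coh},Z}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
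\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\colim}{colim}

\title[Existence and nonexistence for unbounded $t$-structures]{Existence and nonexistence \\ for unbounded $t$-structures \\ on singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the Antieau--Gepner--Heller conjecture, proved by Neeman, becomes false if bounded $t$-structures are replaced by nondegenerate ones, already for nodal projective surfaces. In fact, there is one smooth projective toric variety $Y$ such that $\Perf(X\times Y)$ has a nondegenerate $t$-structure for every projective variety $X$ with $H^1(X,\OO_X)=0$, however singular. The opposite holds when $X$ is connected and finite over an abelian variety. Then every $t$-structure on $\Perf(X)$ is trivial or bounded, and if $X$ is singular, every $t$-structure on $\Perf(X\times Y)$ has zero heart. No tensor compatibility is assumed.
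\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is known}

Antieau, Gepner and Heller conjectured that a finite-dimensional Noetherian scheme $X$ is regular whenever $\Perf(X)$ has a bounded $t$-structure \cite{AGH}. Smith proved this for affine schemes \cite{Smith}. Neeman proved it in general, and also for the categories $\Perf_Z(X)$ with support in a closed subset \cite{NeemanBounded}. A categorical version is given in \cite{BCMPZ}.

In the affine case boundedness plays no role: Smith showed that if $X$ is also irreducible and singular, then $\Perf(X)$ has only the two trivial $t$-structures. Clark, Lank, Manali Rahul and Parker carried this stronger statement over to all Noetherian schemes, for the \emph{tensor} $t$-structures given by Thomason filtrations \cite[Theorem 1.3]{CLMP}. Thus singularities obstruct bounded $t$-structures, and they obstruct tensor $t$-structures.

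Neither theorem says anything about the remaining $t$-structures. Neeman's survey \cite{NeemanSurvey} asks whether the results on bounded $t$-structures can be sharpened, and points out why Smith's statement cannot hold verbatim: singular projective varieties can have semiorthogonal decompositions. These are $t$-structures whose cohomology functors all vanish. The usual way to exclude such behavior is to ask for a \emph{nondegenerate} $t$-structure, one whose cohomology functors detect every nonzero object. This leaves two questions.
\begin{enumerate}
\item Does a nondegenerate $t$-structure on $\Perf(X)$ force $X$ to be regular?
\item For which nonaffine schemes does Smith's theorem hold for all $t$-structures?
\end{enumerate}

\subsection{What we do}

We answer the first question in the negative, and we prove Smith's theorem for all schemes finite over an abelian variety and for all integral projective curves. What separates the two kinds of behavior is the global geometry of $X$, and not the type of its singularities. We work with projective schemes over an algebraically closed field $k$ of any characteristic.

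\subsubsection{Existence on singular schemes}

Call an abelian category \emph{finite semisimple} if it is equivalent to a finite product of copies of the category of finite-dimensional $k$-vector spaces. The following is our main result.

\begin{theorem}\label{thm:existence}
There is a smooth projective toric variety $Y$ with the following property. For every projective scheme $X$ with $H^0(X,\OO_X)=k$ and $H^1(X,\OO_X)=0$, the category $\Perf(X\times Y)$ has a nondegenerate $t$-structure.

It can be chosen bounded below, with finite semisimple heart, and equal to the restriction of a compactly generated $t$-structure on $\Dqc(X\times Y)$.
\end{theorem}

Every singularity occurs on such an $X$ up to a smooth factor (Remark~\ref{rmk:cone}). Cutting by hypersurfaces removes the extra dimensions.

\begin{corollary}\label{cor:surfaces}
Let $X$ be a normal projective variety of dimension at least two, with finite singular locus $\Sigma$ and $H^1(X,\OO_X)=0$. There are a normal projective variety $W$ and a generically finite surjection $f\colon W\to X$ such that $f$ is \'etale over a neighborhood of $\Sigma$, the variety $W$ is smooth outside $f^{-1}(\Sigma)$, and $\Perf(W)$ has a nondegenerate unbounded $t$-structure.

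In particular, there is a singular projective surface with only nodes whose perfect complexes have a nondegenerate $t$-structure.
\end{corollary}

So Neeman's theorem fails if boundedness is relaxed to nondegeneracy on just one side, and \cite[Theorem 1.3]{CLMP} fails for compactly generated $t$-structures that are not tensor, even for nondegenerate ones.

The $t$-structures are generated by finitely many vector bundles which have no nonscalar morphisms and no first extensions between them. Nondegeneracy means that no nonzero complex is orthogonal to all of these bundles, although they do not classically generate. Objects with zero orthogonal that do not classically generate are known on smooth varieties, see \cite{PirozhkovGenerators}. Our task is to combine this property with the vanishing of morphisms and extensions. We choose the bundles so that the cohomology of an orthogonal complex would change at an exponential rate under twisting by a fixed line bundle, whereas only a polynomial rate is possible. The method of counting comes from the theory of categorical entropy \cite{DHKK}.

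\subsubsection{Nonexistence without tensor compatibility}

Over an abelian variety, neither boundedness nor tensor compatibility has to be assumed.

\begin{theorem}\label{thm:dichotomy}
Let $X$ be a scheme with a finite morphism to an abelian variety, and let $Z\subseteq X$ be closed, nonempty and connected. Every $t$-structure on $\Perf_Z(X)$ or on $\DbZ(X)$ is trivial or bounded. Consequently, $\Perf_Z(X)$ has a nontrivial $t$-structure if, and only if, $Z$ lies in the regular locus of $X$.
\end{theorem}

In contrast with Theorem~\ref{thm:existence}, this obstruction survives in products and flat families.

\begin{theorem}\label{thm:stable}
Let $X$ be a connected scheme with a finite morphism to an abelian variety. Suppose $X$ is not regular.
\begin{enumerate}
\item If $W\to X$ is flat, projective and surjective, then $\Perf(W)$ has no nondegenerate $t$-structure.
\item If $Y$ is any projective scheme, then every $t$-structure on $\Perf(X\times Y)$ has zero heart, i.e.\ is a semiorthogonal decomposition.
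\end{enumerate}
\end{theorem}

Both theorems rest on Proposition~\ref{prop:linearity}. It says that the bounded above objects of an arbitrary $t$-structure are stable under tensoring with complexes pulled back from an abelian variety. For semiorthogonal decompositions this is due to Pirozhkov \cite{PirozhkovNSSI}, building on Kawatani--Okawa \cite{KO}, and we take from them the idea of deforming objects along $\Pic^0$. Their arguments use a classical generator of a semiorthogonal component. No such generator is available to us, so we work with the generic point of the dual abelian variety instead.

Together, the two halves of the paper show that the hypothesis of Theorem~\ref{thm:existence} is the right one.

\begin{corollary}\label{cor:criterion}
Suppose $k$ has characteristic zero and $X$ is a normal projective variety. Then $H^1(X,\OO_X)=0$ if, and only if, there is a smooth projective variety $Y$ such that $\Perf(X\times Y)$ has a nondegenerate $t$-structure with finite semisimple heart.
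\end{corollary}

Lastly, two is the least dimension of a singular variety with a nondegenerate $t$-structure on its perfect complexes.

\begin{proposition}\label{prop:curves}
If $X$ is a singular integral projective curve, then every $t$-structure on $\Perf(X)$ is trivial.
\end{proposition}

We do not determine all singular varieties whose perfect complexes have a nondegenerate $t$-structure. In particular, we do not know when the factor $Y$ in Theorem~\ref{thm:existence} can be omitted.

\section{Preliminaries}

\subsection{Notation/convention}

Throughout, $X$ and $W$ are projective $k$-schemes, and varieties are integral. Pullbacks, pushforwards and tensor products of complexes are derived. The symbols $D^{\leq n}$ and $D^{\geq n}$ always refer to the standard $t$-structure. We write $\sup E$ and $\inf E$ for the highest and lowest degrees in which a complex $E$ has nonzero cohomology. A subscript $Z$ on a category indicates the objects supported in $Z$.

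An object is a \textbf{classical generator} if the smallest thick subcategory containing it is the whole category. An object $F$ is \textbf{orthogonal} to $E$ if $\RHom(E,F)=0$.

\begin{reminder}\label{rem:generators}
A perfect complex on $X$ classically generates $\Perf(X)$ exactly when no nonzero object of $\Dqc(X)$ is orthogonal to it. Hence classical generators are preserved by pullback along finite morphisms. They are also preserved by external products. See \cite[Theorem 2.1.2 and Lemma 3.4.1]{BV}.

If $\pi\colon P\to B$ is the projectivization of a rank $r$ vector bundle on a smooth projective variety, then the categories $\pi^\ast\Perf(B)\otimes\OO_\pi(j)$ with $0\leq j<r$ generate $\Perf(P)$ as a triangulated category \cite{Orlov}. In particular, $\bigoplus_{i=0}^d\OO_X(i)$ classically generates $\Perf(X)$ for every closed subscheme $X\subseteq\PP^d$.
\end{reminder}

\subsection{\texorpdfstring{$t$}{t}-structures}

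Let $(\T^{\leq0},\T^{\geq0})$ be a $t$-structure on a triangulated category $\T$, with truncation functors $\tau^{\leq n}$ and $\tau^{\geq n}$, see \cite{BBD}. The subcategories
\[
\T^-=\bigcup_n\T^{\leq n},\qquad \T^+=\bigcup_n\T^{\geq n},\qquad \T^b=\T^-\cap\T^+
\]
are thick. The $t$-structure is \textbf{bounded below} if $\T^+=\T$, \textbf{bounded} if $\T^b=\T$, and \textbf{trivial} if $\T^-=0$ or $\T^+=0$. It is \textbf{nondegenerate} if $\bigcap_n\T^{\leq n}=0=\bigcap_n\T^{\geq n}$.

\begin{reminder}\label{rem:neeman}
For a closed subset $Z$ of a finite-dimensional Noetherian scheme $X$, the category $\Perf_Z(X)$ has a bounded $t$-structure if, and only if, $Z$ lies in the regular locus \cite[Theorem 0.1]{NeemanBounded}.
\end{reminder}

\begin{definition}
Let $f\colon W\to X$ be a morphism. A thick subcategory $\T$ of $\Db(W)$ is \textbf{$X$-linear} if $f^\ast P\otimes\T\subseteq\T$ for all $P$ in $\Perf(X)$. A $t$-structure on such a category is \textbf{coarsely $X$-linear} if $\T^-$ and $\T^+$ are $X$-linear.
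\end{definition}

\begin{remark}\label{rmk:duality}
Grothendieck duality $\mathbb{D}$ is an anti-autoequivalence of $\Db(W)$. It preserves supports, and $\mathbb{D}(P\otimes E)\cong P^\vee\otimes\mathbb{D}E$ for $P$ perfect. So $\mathbb{D}\T$ is $X$-linear if $\T$ is. A $t$-structure on $\T$ induces one on $\mathbb{D}\T$ with $(\mathbb{D}\T)^{\mp}=\mathbb{D}(\T^{\pm})$. We use this to deduce statements on $\T^+$ from statements on $\T^-$.
\end{remark}

\subsection{Koszul complexes}

Fix an embedding $X\subseteq\PP^d$. For a closed point $x$, let $K_x$ be the Koszul complex on $X$ of $d$ linear forms defining $x$ in $\PP^d$. Its term in degree $-i$ is a sum of copies of $\OO_X(-i)$, its support is $\{x\}$, and $\sup K_x=0$.

\begin{lemma}\label{lem:koszul}
Let $(R,\mathfrak{m})$ be a Noetherian local ring and $M$ a bounded below complex with finitely generated cohomology modules.
\begin{enumerate}
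\item Let $K$ be the Koszul complex on $d$ elements of $\mathfrak m$. If $K\otimes M\in D^{\geq n}$, then $M\in D^{\geq n}$. If $\RHom(K,M)\in D^{\geq n}$, then $M\in D^{\geq n-d}$.
\item Let $N\neq0$ be a bounded complex with cohomology of finite length, and put $\depth M=\inf\mathbf{R}\Gamma_{\mathfrak m}M$. Then $\inf\RHom(N,M)=\depth M-\sup N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\mathfrak m$, the module $H^i(M)/tH^i(M)$ embeds in $H^i$ of the cone of $t$ on $M$. So (1) follows from Nakayama's lemma and $K^\vee\cong K[-d]$. For (2), use $\RHom(N,M)=\RHom(N,\mathbf{R}\Gamma_{\mathfrak m}M)$. We may assume $t=\depth M$ is finite. With $s=\sup N$, this complex lies in $D^{\geq t-s}$, and its cohomology in degree $t-s$ is $\Hom(H^s(N),H^t_{\mathfrak m}(M))$. This is nonzero, since $R/\mathfrak m$ is a quotient of the first module and a submodule of the second.
\end{proof}

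\section{Key ingredients}

This section contains one tool for constructing $t$-structures and two for constraining them.

\begin{definition}
A family of perfect complexes $S_i$ on $W$ is a \textbf{rigid collection} if $\Hom(S_i,S_i)=k$ for all $i$, and all other groups $\Hom(S_i,S_j[n])$ with $n\leq1$ vanish.
\end{definition}

The next lemma is a form of the standard procedure of attaching cells, compare \cite{Rickard,KN}. The vanishing in degree one makes the procedure finite.

\begin{lemma}\label{lem:rigid}
Let $S_1,\ldots,S_m$ be a rigid collection in a thick subcategory $\T$ of $\Db(W)$. Let $\T^{\leq0}$ be the closure under extensions of the objects $0$ and $S_i[j]$ with $j\geq0$, and set
\[
\T^{\geq n}=\{F\in\T : \Hom(S_i,F[j])=0\text{ for all $i$ and all }j<n\}.
\]
This is a bounded below $t$-structure on $\T$, whose heart consists of the finite direct sums of the $S_i$. It is the restriction of the $t$-structure on $\Dqc(W)$ generated by the $S_i$. It is nondegenerate if, and only if, no nonzero object of $\T$ is orthogonal to every $S_i$.
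\end{lemma}

\begin{proof}
The shift and orthogonality axioms are clear. Since the $S_i$ are perfect, every $F$ in $\T$ lies in some $\T^{\geq n}$. For such $n$, form the triangle
\begin{equation}\label{eq:cell}
\bigoplus_i\Hom(S_i,F[n])\otimes_kS_i[-n]\longrightarrow F\longrightarrow F',
\end{equation}
and apply $\RHom(S_j,-)$. The first term then has no cohomology in degrees below $n$ or in degree $n+1$, and the first map is bijective in degree $n$. Hence $F'\in\T^{\geq n+1}$. If $n\leq0$, the first term of \eqref{eq:cell} is in $\T^{\leq0}$. After finitely many such steps we reach an object of $\T^{\geq1}$, and the octahedral axiom gives a truncation triangle for $F$. It is also a truncation triangle for the $t$-structure on $\Dqc(W)$ generated by the $S_i$ \cite{AJS}, whose coaisle is defined by the same vanishing condition.

If $F$ is in the heart, take $n=0$. Then $F'\in\T^{\leq0}\cap\T^{\geq1}=0$, which describes the heart. There is an integer $c$ with $\T^{\leq n}\subseteq D^{\leq n+c}$ for all $n$, so $\bigcap_n\T^{\leq n}=0$. Finally, $\bigcap_n\T^{\geq n}$ consists of the objects orthogonal to every $S_i$.
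\end{proof}

We now compare an arbitrary $t$-structure with the standard one.

\begin{lemma}\label{lem:stalks}
Let $X\subseteq\PP^d$, and let $\T$ be a thick subcategory of $\Db(X)$ with a $t$-structure. Suppose $E,E(-1),\ldots,E(-d)$ belong to $\T^-$. Then there is an integer $c$ such that $F_\xi\in D^{\geq n-c}$ for every $n$, every $F\in\T^{\geq n}$, and every point $\xi$ whose closure meets $\supp E$.
\end{lemma}

\begin{proof}
By localization, it is enough to treat closed points $x$ of $\supp E$. Choose $e$ such that all the $E(-i)$ with $0\leq i\leq d$ lie in $\T^{\leq e}$. Then $E\otimes K_x\in\T^{\leq e}$ for every $x$, so $\RHom(E\otimes K_x,F)\in D^{\geq n-e}$. Nakayama's lemma gives $\sup(E\otimes K_x)=\sup E_x\geq\inf E$. By Lemma~\ref{lem:koszul}(2), applied first to $E\otimes K_x$ and then to $K_x$,
\[
n-e+\inf E\leq\depth F_x=\inf\RHom(K_x,F).
\]
Lemma~\ref{lem:koszul}(1) now shows that $c=e-\inf E+d$ works.
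\end{proof}

\begin{proposition}\label{prop:coarse}
Let $Z\subseteq X$ be closed and connected. Let $\T$ be an $X$-linear thick subcategory of $\DbZ(X)$ that contains an object with support $Z$. Then every coarsely $X$-linear $t$-structure on $\T$ is trivial or bounded.
\end{proposition}

\begin{proof}
By Remark~\ref{rmk:duality}, it suffices to show that $\T^-\neq0$ implies $\T^-=\T$. Choose $P\in\T$ with support $Z$, and let $E\in\T^-$ be nonzero. Let $\xi$ be the generic point of an irreducible component of $Z$ that meets $\supp E$. By Lemma~\ref{lem:stalks}, the map $P_\xi\to(\tau^{\geq n}P)_\xi$ is not an isomorphism for $n\gg0$. So the support of $\tau^{\leq n-1}P\in\T^-$ contains this component. Since $Z$ is connected, repeating the argument and taking direct sums gives an object of $\T^-$ with support $Z$.

Lemma~\ref{lem:stalks} for this object yields $c$ with $\T^{\geq n}\subseteq D^{\geq n-c}$ for all $n$. Hence, for any $F\in\T$, the map $F\to\tau^{\geq n}F$ vanishes for $n\gg0$. This map is adjoint to the identity of $\tau^{\geq n}F$, so $\tau^{\geq n}F=0$ and $F\in\T^-$.
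\end{proof}

\begin{proposition}\label{prop:linearity}
Let $f\colon W\to A$ be a morphism to an abelian variety, and let $\T$ be an $A$-linear thick subcategory of $\Db(W)$. Then every $t$-structure on $\T$ is coarsely $A$-linear.
\end{proposition}

\begin{proof}
By Remark~\ref{rmk:duality}, we only have to treat $\T^-$. View $\T$ as a full subcategory of the derived $\infty$-category. Then $\Dqc(A)=\Ind\Perf(A)$ acts on $\Ind\T$, and the action $\otimes$ preserves colimits in each variable. Let $\mathcal K\subseteq\Ind\T$ be the localizing subcategory of objects orthogonal to all of $\T^-$. For $F\in\T$, there is a triangle
\[
\colim_n\tau^{\leq n-1}F\longrightarrow F\longrightarrow LF:=\colim_n\tau^{\geq n}F\qquad(n\to+\infty).
\]
Its first term is in the localizing subcategory generated by $\T^-$, and $LF\in\mathcal K$. So $LF$ is the value at $F$ of the Bousfield localization onto $\mathcal K$. This localization preserves coproducts. Hence the objects $LF$ generate $\mathcal K$ as a localizing subcategory.

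Let $\widehat A$ be the dual abelian variety, $\mathcal P$ the Poincar\'e bundle, and $\Phi\colon\Dqc(\widehat A)\to\Dqc(A)$ the Fourier--Mukai equivalence \cite{Mukai}. It takes the convolution $N\ast N'=m_\ast(N\boxtimes N')$ to the tensor product, where $m$ is the group law. Therefore
\[
\mathcal N=\{N\in\Dqc(\widehat A):\Phi(N)\otimes\mathcal K\subseteq\mathcal K\}
\]
is a localizing subcategory closed under convolution. We show that it is all of $\Dqc(\widehat A)$.

\emph{Step 1: $\mathcal N$ contains the constant sheaf $\kappa=k(\widehat A)$.} For $E,F\in\T$, set
\begin{equation}\label{eq:M}
M(E,F)=\operatorname{pr}_{\widehat A\,\ast}\big(\operatorname{pr}_W^\ast\mathbf{R}\mathcal{H}\mathit{om}(E,F)\otimes(f\times1)^\ast\mathcal P\big).
\end{equation}
This complex on $\widehat A$ is bounded below, and its cohomology sheaves are coherent because $W$ is proper. Base change and the projection formula give
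\[
\RHom_{\Ind\T}(E,\Phi(N)\otimes F)\cong\mathbf{R}\Gamma(\widehat A,M(E,F)\otimes N),
\]
naturally in $N\in\Perf(\widehat A)$. Both sides preserve colimits in $N$, so this holds for all $N$.

Suppose $E\in\T^{\leq0}$ and $F\in\T^{\geq n}$. Take for $N$ the skyscraper $k(0)$ at the origin, so that $\Phi(N)=\OO_A$. We find $M(E,F)\otimes k(0)\in D^{\geq n}$. As $\widehat A$ is regular, Lemma~\ref{lem:koszul}(1) shows that the stalk of $M(E,F)$ at $0$ is in $D^{\geq n}$. So is the generic stalk. Taking $N=\kappa$ gives
\[
\RHom_{\Ind\T}(E,\Phi(\kappa)\otimes F)\in D^{\geq n}.
\]
For arbitrary $F\in\T$, apply this to $\tau^{\geq n}F$ and pass to the colimit. The result is $\Phi(\kappa)\otimes LF\in\mathcal K$. Hence $\kappa\in\mathcal N$.

\emph{Step 2: $\mathcal N=\Dqc(\widehat A)$.} The group law induces $\mu\colon\Spec(\kappa\otimes_k\kappa)\to\widehat A$, and $\mu_\ast\OO=\kappa\ast\kappa$ lies in $\mathcal N$. The derived category of a ring is generated by the free module, so $\mathcal N$ contains the pushforward of every $\kappa\otimes_k\kappa$-module.

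The map $\mu$ is surjective. Indeed, let $y$ be any point of $\widehat A$ and let $\eta$ be the generic point of $\widehat A\times_k\Spec k(y)$. Over the residue field of $\eta$ we have $y=\eta+(y-\eta)$, and both summands lie over the generic point of $\widehat A$. Thus $\mathcal N$ contains the pushforward of a field extension of $k(y)$, and hence that of $k(y)$, for every $y$. On a Noetherian affine scheme the residue fields generate the derived category \cite{NeemanChromatic}. A finite \v{C}ech resolution gives the same for $\widehat A$, which proves the claim.

\emph{Step 3: conclusion.} Let $P\in\Perf(A)$ and $E\in\T^-$, and put $E'=f^\ast P\otimes E$. By Step~2, $P^\vee\otimes LE'\in\mathcal K$. Hence
\[
\colim_n\Hom(E',\tau^{\geq n}E')=\Hom(E',LE')=\Hom(E,P^\vee\otimes LE')=0.
\]
So $E'\to\tau^{\geq n}E'$ vanishes for $n\gg0$, and $E'\in\T^-$.
\end{proof}

\section{Existence on singular schemes}

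In view of Lemma~\ref{lem:rigid}, we look for finite rigid collections with zero orthogonal. For $E$ perfect and $F$ bounded coherent, set
\[
h(E,F)=\sum_i\dim_k\Hom(E,F[i]).
\]
Total dimension of cohomology is invariant under shifts, subadditive on triangles, and does not increase on passing to a direct summand. So if $E$ lies in the thick subcategory generated by $G$, there is a constant $c$ such that
\begin{equation}\label{eq:complexity}
h(E,F)\leq c\cdot h(G,F)\quad\text{for all }F.
\end{equation}
This is the basic inequality behind the notion of complexity in \cite{DHKK}. A nonreduced example shows how we use it.

\begin{example}\label{ex:ribbon}
Let $V=\OO(-1)^{4}\oplus\OO(-2)^{4}\oplus\OO(-3)^{2}$ on $\PP^2$, and let $W$ be the split square-zero thickening of $\PP^2$ with ideal $V$. Then $\OO_W$ by itself is a rigid collection. Suppose $F\in\Perf(W)$ is orthogonal to $\OO_W$. Let $F_0$ be its derived restriction to $\PP^2$, and put $h_i=h(\OO(i),F_0)$. The triangle $F_0\otimes V\to F\to F_0$ and the Koszul complex of $\PP^2$ give, respectively,
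\[
h_0=4h_1+4h_2+2h_3\qquad\text{and}\qquad h_0\leq3h_1+3h_2+h_3.
\]
So $h_1=h_2=h_3=0$. It follows that $F_0=0$, and hence $F=0$. Thus $\Perf(W)$ has a nondegenerate $t$-structure whose heart is the category of finite-dimensional vector spaces.
\end{example}

To obtain a similar inequality on a smooth variety, we let a tautological sequence play the part of the square-zero extension.

\begin{construction}\label{con:Y}
On $B=\PP^3\times\PP^3$, consider the classical generator and the line bundle
\[
G=\bigoplus_{0\leq a,b\leq3}\OO(a,b),\qquad \mathcal L=\OO(10,-10).
\]
By \eqref{eq:complexity}, there is an integer $c\geq1$ with
\begin{equation}\label{eq:c}
h(\mathcal L,F)\leq c\cdot h(G,F)\quad\text{for all }F\in\Db(B).
\end{equation}
Put $V=G^{\oplus2c}$, a bundle of rank $r=32c$. Let $\pi\colon Y\to B$ be the projective bundle of lines in $V$. Since $V$ is a sum of line bundles, $Y$ is a smooth projective toric variety. It carries the tautological sequence
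\[
0\longrightarrow\OO_\pi(-1)\longrightarrow\pi^\ast V\longrightarrow Q\longrightarrow0.
\]
Define $\Lambda=\OO_\pi(1)\otimes\pi^\ast\mathcal L$ and $S_j=Q\otimes\Lambda^j$ for $j\in\mathbb Z$. Twisting the sequence by $\Lambda^j$ gives
\begin{equation}\label{eq:euler}
0\longrightarrow\pi^\ast\mathcal L\otimes\Lambda^{j-1}\longrightarrow(\pi^\ast G\otimes\Lambda^j)^{\oplus2c}\longrightarrow S_j\longrightarrow0.
\end{equation}
\end{construction}

The opposite signs in $\mathcal L$ account for the next lemma, and the multiplicity $2c$ for the proposition after it.

\begin{lemma}\label{lem:Srigid}
The vector bundles $S_j$ with $j\in\mathbb Z$ form a rigid collection.
\end{lemma}

\begin{proof}
We have to compute $H^i(Y,Q^\vee\otimes Q\otimes\Lambda^j)$ for $i\leq1$. The bundle $Q^\vee\otimes Q$ is quasi-isomorphic to the complex
\begin{equation}\label{eq:monad}
\pi^\ast V^\vee\otimes\OO_\pi(-1)\longrightarrow\OO_Y\oplus\pi^\ast(V^\vee\otimes V)\longrightarrow\pi^\ast V\otimes\OO_\pi(1)
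\end{equation}
in degrees $-1,0,1$. Its pushforward to $B$ is the complex $\OO_B\oplus(V^\vee\otimes V)\to V^\vee\otimes V$, in which the second component of the differential is an isomorphism. So $\mathbf R\Gamma(Y,Q^\vee\otimes Q)=\mathbf R\Gamma(B,\OO_B)=k$. This settles $j=0$.

Let $j\neq0$. After twisting \eqref{eq:monad} by $\Lambda^j$, the term in degree $e$ is a sum of line bundles
\[
\OO_\pi(j+e)\otimes\pi^\ast\OO(a+10j,\,b-10j)\qquad\text{with }|a|,|b|\leq3.
\]
It suffices to show that these have no cohomology in degrees at most $2$. If $j+e<0$, the pushforward to $B$ is concentrated in degree $r-1>2$. If $j+e\geq0$, then $\pi_\ast\OO_\pi(j+e)=\operatorname{Sym}^{j+e}V^\vee$. So the pushforward is a sum of line bundles $\OO(a'+10j,b'-10j)$ with
\[
|a'|,|b'|\leq3+3(|j|+1)\leq9|j|.
\]
Each of these has negative degree on one of the two factors $\PP^3$. By the K\"unneth formula, it has no cohomology in degrees at most $2$.
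\end{proof}

\begin{proposition}\label{prop:conservative}
There is an integer $N$ such that no nonzero object of $\Db(Y)$ is orthogonal to $N$ consecutive bundles $S_j$.
\end{proposition}

\begin{proof}
Each $G\otimes\mathcal L^j$ classically generates $\Perf(B)$. By Reminder~\ref{rem:generators},
\[
H=\bigoplus_{j=0}^{r-1}\pi^\ast G\otimes\Lambda^j
\]
classically generates $\Perf(Y)$, and $H\boxtimes H^\vee$ classically generates $\Perf(Y\times Y)$. The latter category contains the structure sheaf $\OO_\Delta$ of the diagonal. For $E,F\in\Db(Y)$, the exact functor $\mathbf R\Gamma(Y\times Y,(E^\vee\boxtimes F)\otimes-)$ sends $\OO_\Delta$ to $\RHom(E,F)$ and sends $H\boxtimes H^\vee$ to $\RHom(E,H)\otimes_k\RHom(H,F)$. The argument for \eqref{eq:complexity} therefore gives a constant $C$ with
\[
h(E,F)\leq C\cdot h(E,H)\,h(H,F)\quad\text{for all }E,F.
\]
Replace $E$ by $H\otimes\Lambda^{-J}$ and $F$ by $F\otimes\Lambda^{-J}$ to obtain
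\begin{equation}\label{eq:poly}
h(H,F)\leq C\cdot h(H,H\otimes\Lambda^J)\,h(H\otimes\Lambda^J,F).
\end{equation}
For $J\geq r$, the pushforward $\pi_\ast(H^\vee\otimes H\otimes\Lambda^J)$ is a sum of $O(J^{r-1})$ line bundles whose degrees are $O(J)$. So $h(H,H\otimes\Lambda^J)=O(J^{r+5})$. Fix $J\geq1$ with
\[
C\cdot h(H,H\otimes\Lambda^J)\leq2^{J-1},
\]
and put $N=J+r-1$. These choices do not depend on $F$.

Suppose $F$ is orthogonal to $N$ consecutive $S_j$. After twisting by a power of $\Lambda$, we may assume these are $S_1,\ldots,S_N$. Put
\[
a_j=h(\pi^\ast G\otimes\Lambda^j,F)=h\big(G,\pi_\ast(F\otimes\Lambda^{-j})\big).
\]
For $1\leq j\leq N$, the sequence \eqref{eq:euler} and the inequality \eqref{eq:c} give
\[
2c\,a_j=h(\pi^\ast\mathcal L\otimes\Lambda^{j-1},F)=h\big(\mathcal L,\pi_\ast(F\otimes\Lambda^{1-j})\big)\leq c\,a_{j-1}.
\]
Hence $a_{J+j}\leq2^{-J}a_j$ for $0\leq j<r$. Summing over $j$ gives $h(H\otimes\Lambda^J,F)\leq2^{-J}h(H,F)$. Now \eqref{eq:poly} yields $h(H,F)\leq\frac12h(H,F)$. So $F$ is orthogonal to $H$, and $F=0$.
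\end{proof}

\begin{proposition}\label{prop:product}
Suppose $H^0(X,\OO_X)=k$ and $H^1(X,\OO_X)=0$. Then $X\times Y$ has a finite rigid collection of vector bundles to which no nonzero object of $\Db(X\times Y)$ is orthogonal.
\end{proposition}

\begin{proof}
Embed $X$ in $\PP^d$, and take the bundles
\[
\OO_X(i)\boxtimes S_j\qquad\text{with }0\leq i\leq d\text{ and }iN<j\leq(i+1)N.
\]
By the K\"unneth formula,
\[
\RHom\big(\OO_X(i)\boxtimes S_j,\OO_X(i')\boxtimes S_{j'}\big)=\mathbf R\Gamma(X,\OO_X(i'-i))\otimes_k\RHom(S_j,S_{j'}).
\]
Two distinct bundles in the list have $j\neq j'$, so this complex is in $D^{\geq2}$ by Lemma~\ref{lem:Srigid}. For a bundle and itself, the cohomology in degrees at most $1$ is that of $\mathbf R\Gamma(X,\OO_X)$. So the collection is rigid.

Let $F$ be orthogonal to the collection, and let $p$ and $q$ be the projections to $X$ and $Y$. For each $i$, the object $q_\ast(F\otimes p^\ast\OO_X(-i))$ of $\Db(Y)$ is orthogonal to $N$ consecutive $S_j$. It vanishes by Proposition~\ref{prop:conservative}. Thus $F$ is orthogonal to the classical generator $\bigoplus_i\OO_X(i)\boxtimes H$ of $\Perf(X\times Y)$, and $F=0$.
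\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Take $Y$ from Construction~\ref{con:Y}, and apply Lemma~\ref{lem:rigid} to the collection of Proposition~\ref{prop:product}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
Put $e=\dim Y$. We construct closed subschemes $X\times Y=W_0\supseteq W_1\supseteq\cdots\supseteq W_e$, each an ample divisor in the previous one, such that:
\begin{enumerate}
\item $W_i$ is smooth over $k$ outside $\Sigma\times Y$, and is smooth over $X$ of relative dimension $e-i$ at all points over $\Sigma$;
\item the collection of Proposition~\ref{prop:product} restricts to a rigid collection on $W_i$.
\end{enumerate}
Suppose $W_i$ is given with $i<e$, and let $W_{i+1}$ be a general hypersurface section of large degree $m$. Apply Bertini's theorem to $W_i\setminus(\Sigma\times Y)$ and to the finitely many fibers over $\Sigma$. This gives (1), since a divisor which is transverse to a fiber of a smooth morphism is smooth over the base along that fiber.

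By (1), and because $X$ is normal of dimension at least two, $W_i$ has depth at least $3$ at every closed point. For any vector bundle $\mathcal E$, the lemma of Enriques--Severi--Zariski \cite[Expos\'e XII]{SGA2} then gives $H^j(W_i,\mathcal E(-m))=0$ for $j\leq2$ and $m\gg0$. So $H^j(W_i,\mathcal E)\to H^j(W_{i+1},\mathcal E)$ is bijective for $j\leq1$. This gives (2).

Let $W=W_e$. It is normal by (1) and connected by (2), and $\dim W=\dim X$. It meets every fiber of $X\times Y\to X$, so $f\colon W\to X$ is surjective and generically finite. By (1) and properness, $f$ is \'etale over a neighborhood of $\Sigma$. If $F\in\Perf(W)$ is orthogonal to the restricted collection, then its pushforward to $X\times Y$ is orthogonal to the original one, so $F=0$. Lemma~\ref{lem:rigid} gives a nondegenerate $t$-structure on $\T=\Perf(W)$.

To see that it is unbounded, let $w$ be a smooth closed point. Then $k(w)\in\T^{\geq0}$. If $k(w)$ were bounded above, its top cohomology object would give a nonzero map $k(w)\to S[-b]$, with $S$ a vector bundle and $b\geq0$. There is no such map. For the last assertion, let $X$ be the quadric cone $xy=z^2$ in $\PP^3$.
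\end{proof}

\begin{remark}\label{rmk:cone}
Theorem~\ref{thm:existence} places no restriction on singularities. Let $X_0$ be any nonempty projective scheme with a very ample line bundle $\OO(1)$. Put $R=k\oplus\bigoplus_{j\geq1}H^0(X_0,\OO(j))$, with irrelevant ideal $\mathfrak m$, and let $X=\operatorname{Proj}R[t]$. Away from its vertex, $X$ is a line bundle over $X_0$. The degree zero part of $H^{i+1}_{(\mathfrak m,t)}(R[t])$ is $\bigoplus_{j\geq1}H^i_{\mathfrak m}(R)_j$, which vanishes for $i\leq1$. So $H^0(X,\OO_X)=k$ and $H^1(X,\OO_X)=0$.
\end{remark}

\section{Nonexistence without tensor compatibility}

The first nonexistence theorem is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $f\colon X\to A$ be finite, and let $\T$ be either of the two categories. A $t$-structure on $\T$ is coarsely $A$-linear by Proposition~\ref{prop:linearity}. It is then coarsely $X$-linear, because $f^\ast\Perf(A)$ contains a classical generator of $\Perf(X)$. The Koszul complex of homogeneous equations for $Z$ is an object of $\T$ with support $Z$. So Proposition~\ref{prop:coarse} applies. The last claim follows from Reminder~\ref{rem:neeman}.
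\end{proof}

For Theorem~\ref{thm:stable} we need a relative form of Neeman's theorem. Let $p\colon W\to X$ be flat and let $x\in X$ be a closed point. Put $R=\OO_{X,x}$ and $W_R=W\times_X\Spec R$. For $E,F\in\Perf(W)$, write
\[
[E,F]=\RHom(E|_{W_R},F|_{W_R}).
\]
This is a perfect complex over $R$, since $p$ is flat and proper.

\begin{lemma}\label{lem:relative}
Fix a $t$-structure on $\T=\Perf(W)$, and let $E\in\T$ satisfy $E\otimes p^\ast K_x\in\T^b$. Then there is an integer $c$ such that, for all $n$,
\[
[E,F]\in D^{\geq n-c}\ \text{ if }F\in\T^{\geq n},\qquad[F,E]\in D^{\geq-n-c}\ \text{ if }F\in\T^{\leq n}.
\]
\end{lemma}

\begin{proof}
Let $K$ be the stalk of $K_x$ at $x$. Bounds of this form hold for the complexes
\[
\RHom(E\otimes p^\ast K_x,F)\cong\RHom_R(K,[E,F]),\qquad\RHom(F,E\otimes p^\ast K_x)\cong K\otimes_R[F,E].
\]
Now use Lemma~\ref{lem:koszul}(1).
\end{proof}

The following proof adapts Neeman's method of truncating a perfect approximation \cite{NeemanBounded}. It needs only one bounded object.

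\begin{proposition}\label{prop:regular}
Let $p\colon W\to X$ be flat, and fix a coarsely $X$-linear $t$-structure on $\T=\Perf(W)$. Then $p(\supp E)$ lies in the regular locus of $X$ for every $E\in\T^b$.
\end{proposition}

\begin{proof}
Let $x$ be a closed point of $p(\supp E)$. The perfect complex $\mathcal A=[E,E]$ is nonzero. Set $\Theta(F)=\RHom_R([F,E],\mathcal A)$. Composition defines a natural map $\theta_F\colon[E,F]\to\Theta(F)$.

Lemma~\ref{lem:relative} applies to $E$. By the Auslander--Buchsbaum formula, a perfect $R$-complex in $D^{\geq j}$ has its dual in $D^{\leq\dim R-j}$. Hence there is $c\geq0$ such that, for all $n$,
\[
[E,\T^{\geq n}]\subseteq D^{\geq n-c}\qquad\text{and}\qquad\Theta(\T^{\leq n})\subseteq D^{\leq n+c}.
\]
Enlarge $c$ so that $\mathcal A$ is represented by finite free modules in degrees $-c,\ldots,c$.

Let $\ell=4c+1$, and let $P$ be the part in degrees $-\ell,\ldots,0$ of a resolution of $k(x)$ by vector bundles on $X$. There is a triangle $\Omega[\ell]\to P_x\to k$ with $\Omega$ an $R$-module. Put $F=E\otimes p^\ast P$, so that $[E,F]=\mathcal A\otimes P_x$. We obtain a triangle
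\begin{equation}\label{eq:approx}
\mathcal A\otimes\Omega[\ell]\longrightarrow[E,F]\xrightarrow{\ \varepsilon\ }\mathcal A\otimes k,
\end{equation}
with first term in $D^{\leq-3c-1}$ and last term in $D^{\geq-c}$. The identity of $E$ gives a map $P_x^\vee\to\mathcal A\otimes P_x^\vee=[F,E]$. Restriction along it is a map $\rho\colon\Theta(F)\to\mathcal A\otimes P_x$ with $\rho\theta_F=1$.

Consider the truncation triangle $F'\to F\to F''$ with $F'\in\T^{\leq-2c-1}$ and $F''\in\T^{\geq-2c}$. By naturality of $\theta$, the composite of $[E,F']\to[E,F]$ with $\varepsilon=\varepsilon\rho\theta_F$ factors through $\Theta(F')\in D^{\leq-c-1}$. So it vanishes, and $\varepsilon$ factors as
\[
[E,F]\xrightarrow{\ u\ }[E,F'']\xrightarrow{\ v\ }\mathcal A\otimes k.
\]
Since $[E,F'']\in D^{\geq-3c}$, the triangle \eqref{eq:approx} shows that $u=w\varepsilon$ for some $w$. Then $(vw-1)\varepsilon=0$, so $vw-1$ factors through $\mathcal A\otimes\Omega[\ell+1]$. This object has no nonzero map to $\mathcal A\otimes k$, so $vw=1$.

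Thus $\mathcal A\otimes k$ is a direct summand of the perfect complex $[E,F'']$. It is also a nonzero direct sum of shifts of $k$. Hence $k$ is perfect over $R$, and $R$ is regular.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $f\colon W\to X$ be any morphism, and fix a nondegenerate coarsely $X$-linear $t$-structure on $\T=\Perf(W)$. Then every closed point of $f(W)$ lies in $f(\supp E)$ for some object $E$ of the heart.
\end{lemma}

\begin{proof}
Suppose this fails at $x$. Tensor the truncation triangle of $\OO_W$ with $f^\ast K_x$. This gives a triangle $F'\to f^\ast K_x\to F''$ of objects supported on $f^{-1}(x)$, with $F'\in\T^-$ and $F''\in\T^+$. Their supports are disjoint from the support of every object of the heart.

If $F'\in\T^{\leq n}$, then $\tau^{\geq n}F'$ is a shift of an object of the heart. So $F'\to\tau^{\geq n}F'$ vanishes, and $F'\in\T^{\leq n-1}$. By induction and nondegeneracy, $F'=0$. In the same way $F''=0$. But $f^\ast K_x\neq0$, as its support is $f^{-1}(x)$.
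\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
In (2), put $W=X\times Y$. In both parts, write $p\colon W\to X$ for the structure map. By Proposition~\ref{prop:linearity} and Reminder~\ref{rem:generators}, every $t$-structure on $\T=\Perf(W)$ is coarsely $X$-linear. So (1) follows from Lemma~\ref{lem:cover} and Proposition~\ref{prop:regular}.

For (2), suppose the heart contains $E\neq0$. Choose a closed point $x\in p(\supp E)$. It is regular by Proposition~\ref{prop:regular}, so $k(x)$ is perfect. Let $E_0\neq0$ be the derived restriction of $E$ to $\{x\}\times Y$. Then $k(x)\boxtimes E_0=E\otimes p^\ast k(x)$ lies in $\T^b$. So does $K_x\boxtimes E_0$, since $K_x$ is a finite iterated extension of shifts of $k(x)$.

Therefore Lemma~\ref{lem:relative} applies to $F=\OO_X\boxtimes E_0$. For $n\gg0$, it shows that the maps $F\to\tau^{\geq n+1}F$ and $\tau^{\leq-n-1}F\to F$ vanish on $W_R$. Thus, on $W_R$, the map $\tau^{\leq n}F\to F$ has a section and factors through
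\[
F_n=\tau^{\geq-n}\tau^{\leq n}F\in\T^b.
\]
So $F|_{W_R}$ is a direct summand of $F_n|_{W_R}$. The closed set $p(\supp F_n)$ then contains $\Spec R$, and hence an irreducible component of $X$. By Proposition~\ref{prop:regular}, this component lies in the regular locus, so it meets no other component. As $X$ is connected, it is regular, contrary to assumption.
\end{proof}

\begin{lemma}\label{lem:contracted}
Let $f\colon W\to A$ be a morphism to an abelian variety. If $S\in\Perf(W)$ satisfies $\Hom(S,S[1])=0$, then $f(\supp S)$ is finite.
\end{lemma}

\begin{proof}
The complex $M(S,S)$ of \eqref{eq:M} is perfect, and its fiber at $0$ is $\RHom(S,S)$. So its minimal free model at $0$ has no term in degree $1$, and the identity of $S$ lifts to a cocycle on an affine neighborhood of $0$. This gives a family of maps $S\to S\otimes f^\ast\mathcal P_\alpha$. By properness, they are isomorphisms for $\alpha$ near $0$. The points $\alpha\in\widehat A(k)$ with $S\cong S\otimes f^\ast\mathcal P_\alpha$ form a subgroup, so every $\alpha$ has this property.

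Suppose $f(\supp S)$ is infinite. Then the support of some cohomology sheaf $\mathcal F$ of $S$ contains an integral curve that $f$ does not contract. Let $C$ be its normalization. The ordinary pullback of $\mathcal F$ to $C$, modulo torsion, is a vector bundle of some rank $s>0$ that is invariant under twisting by every $\mathcal P_\alpha|_C$. Taking determinants shows that $\mathcal P_{s\alpha}|_C$ is trivial for all $\alpha$. So $\widehat A\to\Pic^0(C)$ is zero. Then its dual, the map from the Jacobian of $C$ to $A$, is zero too. This contradicts the choice of $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
One direction is Theorem~\ref{thm:existence}. For the other, recall that $\Pic^0(X)$ is an abelian variety of dimension $\dim H^1(X,\OO_X)$, because $X$ is normal and $k$ has characteristic zero \cite{Kleiman}. Let $A$ be its dual. The universal line bundle defines a morphism $X\to A$, along which every point of $\Pic^0(X)$ is pulled back from $A$. It is enough to show that the composite $f\colon X\times Y\to A$ is constant.

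Let $S_1,\ldots,S_m$ be the simple objects of the heart. The group $\Hom(S_i,S_i[1])$ classifies extensions in the heart, so it vanishes. By Lemma~\ref{lem:contracted}, the set $\bigcup_if(\supp S_i)$ is finite. By Proposition~\ref{prop:linearity} and Lemma~\ref{lem:cover}, it contains every closed point of the image of $f$. So $f$ is constant.
\end{proof}

For curves we use a section of the dualizing sheaf, as Kawatani and Okawa do for semiorthogonal decompositions \cite{KO}.

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
Fix a $t$-structure on $\T=\Perf(X)$. Let $x$ be a singular point and $\eta$ the generic point. The arithmetic genus of $X$ is positive, so the dualizing sheaf $\omega$ has a nonzero section $s$. Since $\omega$ is torsion-free of rank one, $s\colon\OO_X\to\omega$ is an isomorphism at $\eta$.

We first show that the $t$-structure restricts to $\Perf_{\{x\}}(X)$. Let $F$ be supported at $x$, and put $F'=\tau^{\leq0}F$ and $F''=\tau^{\geq1}F$. The connecting map $\delta\colon F''\to F'[1]$ is an isomorphism away from $x$. Serre duality gives
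\[
\Hom(F'',F'\otimes\omega[1])\cong\Hom(F',F'')^\vee=0.
\]
So $(1\otimes s)\delta=0$. This map is an isomorphism at $\eta$, so $F'$ and $F''$ have finite support. They split as direct sums indexed by points. At a point $y\neq x$, the inverse of $\delta$ gives a map $F'\to F''[-1]$, which must vanish. Hence $F'$ and $F''$ are supported at $x$.

Twisting by $\OO_X(i)$ does not change an object with finite support. So every thick subcategory of $\Perf_{\{x\}}(X)$ is $X$-linear, by Reminder~\ref{rem:generators}. Proposition~\ref{prop:coarse} and Reminder~\ref{rem:neeman} now show that the restricted $t$-structure is trivial. Applying the duality $(-)^\vee$ of $\Perf(X)$ if necessary, we may assume that $K_x\in\T^{\geq n}$ for all $n$.

Every $E\in\T^-$ then satisfies $\RHom(E,K_x)=0$. Its support misses $x$ and is therefore finite. It follows that $(\tau^{\geq n}\OO_X)_\eta\cong\OO_{X,\eta}$ for all $n$. If $\T^-$ contained some $E\neq0$, then Lemma~\ref{lem:stalks} would apply, since $E(-i)\cong E$. It would give $\OO_{X,\eta}\in D^{\geq n-c}$ for all $n$, which is false. Hence $\T^-=0$.
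\end{proof}

\end{document}
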